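\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{Cohomology of associative algebras with one defining relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the analogue of Lyndon's identity theorem fails for associative algebras with one inhomogeneous defining relation. For every finitely presented algebra $A$ over a field we construct an algebra with four generators and one relation whose Hochschild cohomology in degrees $\geq 2$, with arbitrary coefficients, is that of $A$. A variant does the same for the cohomology of augmented algebras in degrees $\geq 3$. In both cases the eigenring of the relator consists of scalars. In particular a one-relator algebra can have any global dimension $d\geq 2$, and the trivial module of an augmented one-relator algebra need not be of type $FP_3$.
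\end{abstract}

\section*{Introduction}

The aim of this paper is to decide whether Lyndon's theory of groups with one defining relation extends to associative algebras. Lyndon's identity theorem \cite{Ly} describes the relation module of such a group in terms of the root of the relator. It implies that the group is of type $FP_\infty$, and that its cohomological dimension is at most two if the relator is not a proper power and is infinite otherwise; see \cite{LN} for a survey. Gray and Steinberg \cite{GS} obtained an identity theorem for one-relator monoids and proved that these are also of type $FP_\infty$.

The corresponding problem for an algebra $R=F/I$, where $F$ is a free algebra over a field $k$ and $I=FwF$, was studied by Dicks \cite{Di}. The place of the root of the relator is taken here by the eigenring $E(w)=\End_F(F/wF)$. For homogeneous $w$ the analogy with groups holds \cite{Ba}, \cite{Di}. In particular, if $E(w)=k$, then the relation bimodule $I/I^2$ is free of rank one and $R$ has global dimension at most two. For an arbitrary relator three questions have, as far as we know, remained open. Does the condition $E(w)=k$ still imply that the global dimension is at most two? Is the global dimension always either at most two or infinite? Is the trivial module of an augmented one-relator algebra always of type $FP_\infty$?

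We answer all three questions in the negative, over every field. In fact the higher cohomology of one-relator algebras is as general as that of finitely presented ones. Given a finitely presented algebra $A$, we write down a relator $w$ with $E(w)=k$, an idempotent $e\in R$ and a split embedding $A\to eRe$ such that $H^n(R,M)\simeq H^n(A,eMe)$ for all bimodules $M$ and all $n\geq 2$ (theorem \ref{main}). A similar statement holds for augmented algebras and $n\geq 3$ (theorem \ref{augmented}).

Our method does not use normal forms. One generator $y$ is treated as a constraint, and $w$ is chosen so that in every $R$--module the solutions of the equation $vy=0$ form an $A$--module. We then compare the derivations and the square-zero extensions of the two algebras, as in the theory of quasi-free algebras \cite{CQ}. The construction exploits the fact that making an element invertible, here on one side only, can impose new relations. This phenomenon is known for universal localization. Bergman and Dicks \cite{BD} showed that localization can raise the global dimension, and Neeman, Ranicki and Schofield \cite{NRS} obtained every finitely presented algebra, up to Morita equivalence, as a universal localization of a finite-dimensional one.

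Our algebras have zero divisors, and their higher cohomology is detected by infinite-dimensional modules. We do not consider the same questions for domains, and we do not determine the possible dimensions of the spaces $\Ext_R^n(k,k)$.

\section{Restriction of cohomology to a corner}\label{corner}

All algebras are associative algebras with unit over a field $k$. Operators in right modules are written on the right. We denote by $H^n(R,M)$ the Hochschild cohomology of an algebra $R$ with coefficients in a bimodule $M$. Recall \cite{CE} that $H^1(R,M)$ is the space of derivations $R\to M$ modulo inner ones, and that $H^2(R,M)$ classifies the extensions $\widetilde R\to R$ with square-zero kernel $M$. For two right, or two left, modules one has
\begin{equation}\label{ext}
H^n(R,\Hom_k(V,V'))=\Ext^n_R(V,V').
\end{equation}

Let $e\in R$ be an idempotent and $\iota:A\to eRe$ a homomorphism with $\iota(1)=e$. We call $\iota$ {\em split} if it has a left inverse which is a homomorphism. In that case every left $A$--module $U$ is an $eRe$--module, and $U\simeq eV$ for
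\begin{equation}\label{section}
V=Re\otimes_{eRe}U .
\end{equation}
In the same way all right $A$--modules have the form $Ve$, and all $A$--bimodules have the form $eMe$.

The formula $(\res\varphi)(a_1,\ldots,a_n)=e\,\varphi(\iota a_1,\ldots,\iota a_n)\,e$ defines a map of Hochschild complexes. The induced maps
\[
\res:H^n(R,M)\to H^n(A,eMe)
\]
commute with connecting homomorphisms. Suppose that $\widetilde R$ is an extension of $R$ by $M$ and that $\tilde e\in\widetilde R$ is any idempotent over $e$. Compute the cocycle of the extension from a linear section which takes $eRe$ into $\tilde e\widetilde R\tilde e$. One sees that the class of $\widetilde R$ restricts to zero if and only if $\iota$ lifts to a homomorphism $A\to\tilde e\widetilde R\tilde e$.

\begin{lemma}\label{proj}
Let $V$ be a right $R$--module. If $\res$ is surjective in degree one for $M=\Hom_k(R,V)$, then $\Ext^1_A(Re,Ve)=0$.
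\end{lemma}

{\em Proof.} We have $eMe=\Hom_k(Re,Ve)$. By (\ref{ext}) the space $\Ext^1_A(Re,Ve)$ is a quotient of $\Ext^1_R(R,V)=0$. \eop

This reduces the comparison of the two algebras to low degrees.

\begin{theorem}\label{criterion}
Suppose that $\iota$ is split and that, for every $R$--bimodule, $\res$ is surjective in degree one and injective in degree two. Then $\res$ is bijective in all degrees $n\geq 2$.
\end{theorem}

{\em Proof.} By lemma \ref{proj} the right $A$--module $Re$ is projective, and by symmetry so is the left $A$--module $eR$. Hence the functor $Re\otimes_A(\,\cdot\,)\otimes_A eR$ is exact, and its right adjoint $M\mapsto eMe$ preserves injective bimodules. Embed $M$ in an injective bimodule with cokernel $M'$. For $n\geq 1$ the connecting homomorphisms
\[
H^n(R,M')\to H^{n+1}(R,M),\qquad H^n(A,eM'e)\to H^{n+1}(A,eMe)
\]
are then bijective. By induction $\res$ is surjective for $n\geq 1$ and injective for $n\geq 2$. \eop

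\section{The relator}\label{relator}

Let $A$ be a nonzero finitely presented algebra with generators $a_0,\ldots,a_N$ and defining relations $r_i(a_0,\ldots,a_N)=0$, $1\leq i\leq m$. Adding a generator and a relation, we assume that
\[
a_N=1 .
\]
Let $F=k\langle y,z_1,z_2,z_3,t\rangle$. The construction depends on a polynomial $c\in k[y]$ and on a noncommutative polynomial $b$ in $N+1$ variables; we also write $b$ for the element $b(a_0,\ldots,a_N)$ of $A$. We treat two cases together.

\medskip
Case I: $c=1$, $b=0$, and the generator $z_3$ is omitted.

Case II: $c=1-y$, and $b$ is arbitrary.
\medskip

Introduce the following polynomials in $y$:
\[
\rho=1-y+y^2,\qquad \pi=\rho^{N+1},\qquad f=y^2\pi,\qquad h=1-cf .
\]
Note that $\pi(0)=1$ and $f(1)=1$, and that $c,f,h$ are pairwise coprime. Fix $\theta\in k[y]$ with $\theta c\equiv 1$ modulo $f$. Then also $\theta ch^m\equiv 1$ modulo $f$.

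Next define elements of $F$ by
\begin{gather*}
p=z_1c,\qquad q=fz_2ch^m,\qquad g=pq,\\
\alpha=gy^3,\qquad \beta=gy\pi^2,\qquad X_j=\alpha\rho^j\beta\quad(0\leq j\leq N),\\
C=\sum_{i=1}^m r_i(X)\,p\,h^{i-1}+b(X)\,z_3h^m,\\
Y=h(1-qfp),\qquad Z=g+y\pi C+ft,
\end{gather*}
where $X=(X_0,\ldots,X_N)$. Finally put
\begin{equation}\label{w}
w=c\,(YZf-1),\qquad R=F/FwF .
\end{equation}

The eigenring of $w$ is $E(w)=\{u\in F: uw\in wF\}/wF$.

\begin{theorem}\label{eigen}
In both cases $E(w)=k$.
\end{theorem}

{\em Proof.} Let $F=\bigoplus F_d$ be the grading by the degree in $t$. For $d\geq 1$ we identify $F_d$ with $F_0\otimes F_{d-1}$ by means of $u\otimes v\mapsto utv$. We have
\[
w=Stf+Q,\qquad S=cYf,\qquad Q=c\,(Y(g+y\pi C)f-1),
\]
where $S$ and $Q$ are nonzero elements of $F_0$.

We show first that
\begin{equation}\label{cancel}
u\in F_0,\quad uQ\in fF_0\quad\Longrightarrow\quad u\in fF_0 .
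\end{equation}
Grade $F_0$ and the right module $F_0/fF_0$ by the total degree in the $z_i$. The positive part of this module is free, with basis $y^jz_i$, $j<\deg f$. Since $F_0$ is a domain, a comparison of top components shows that the class $\bar u$ of $u$ lies in the component $k[y]/(f)$ of degree zero. The component of $Q$ of degree zero is $-c$. Thus $\bar uc=0$, and so $\bar u=0$.

Now let $uw=wv$, where $u\neq 0$ has degree $d$ in $t$. Then $v$ has the same degree, and the top components satisfy
\[
u_d\,Stf=Stf\,v_d .
\]
If $d=0$, this gives $uS\in kS$, so that $u\in k$. Let $d\geq 1$. Comparing the first tensor factors we obtain $u_d=Stu'$ with $u'\in F_{d-1}$, and $u'Stf=fv_d$.

We claim that $u'\in fF$. For $d\geq 2$ this follows from the last equation by the same comparison. For $d=1$ that equation shows that $v_1\in F_0tf$. The terms of degree one in $uw=wv$ give
\[
Stu'Q+u_0Stf=Stfv_0+Qv_1 .
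\]
All terms except the first lie in $F_0\otimes fF_0$. Hence $u'Q\in fF_0$, and (\ref{cancel}) applies.

Write $u'=fu''$. The element $u-wu''$ represents the same element of $E(w)$ as $u$ and has smaller degree in $t$. By induction $u\in k+wF$. \eop

\section{Action in the spaces of invariants}\label{action}

For a right $R$--module $V$ and $\phi\in k[y]$ put $V[\phi]=\{v\in V: v\phi=0\}$. The space of invariants $V[y]=\Hom_R(R/yR,V)$ is a module over $\End_R(R/yR)$, the degree zero part of the Hecke algebra of the constraint $y$ in the sense of \cite{Se}. We shall embed $A$ in this algebra.

\begin{lemma}\label{basic}
Every right $R$--module $V$ has the following properties.

(a) $Vf=V$ and $V[h]=0$.

(b) If $u\in V[f]$, then $uY=u$ and $uZf=u(g+y\pi C)f=u$. In particular $ugf=u$ for $u\in V[y\pi]$.

(c) $V[y]\alpha\subset V[\pi]$ and $V[\pi]\beta\subset V[y]$. Hence each $X_j$ preserves $V[y]$.

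(d) If $v\in V[y]$ and $vp\in Vh$, then $v=0$.
\end{lemma}

{\em Proof.} The relation $w=0$ says that
\begin{equation}\label{rel}
uYZf=u\quad\mbox{for all } u\in Vc .
\end{equation}

(a) By (\ref{rel}) we have $Vc\subset Vf$, and $V=Vc+Vf$ because $c$ and $f$ are coprime. If $uh=0$, then $u=ufc\in Vc$ and $uY=0$, so $u=0$ by (\ref{rel}).

(b) We have $uh=u$ and $uq=0$, so that $uY=u$. Since $u=u\theta c$, we may apply (\ref{rel}).

(c) If $v\in V[y]$, then $v\alpha\pi=vgfy=vy=0$. If $u\in V[\pi]$, then $u\beta y=ugf\pi=u\pi=0$.

(d) Let $vp=uh$. Then $u=vz_1c+ufc\in Vc$. By (b) we have $vpqf=v$, whence $uY=vp(1-qfp)=0$. Now (\ref{rel}) gives $u=0$, and therefore $v=vpqf=0$. \eop

\begin{theorem}\label{relations}
For every right $R$--module $V$ the elements $r_1(X),\ldots,r_m(X)$ annihilate $V[y]$.
\end{theorem}

{\em Proof.} Let $v\in V[y]$. By lemma \ref{basic}(a) we can write $v=uy\pi$, and then $u\in V[f]$. Part (b) gives
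\[
vCf=u-ugf .
\]
Both $u=u\theta ch^m$ and $ugf$ belong to $Vh^m$. As $f$ is invertible modulo $h^m$, it follows that $vC\in Vh^m$, that is,
\[
\sum_{i=1}^m v\,r_i(X)\,p\,h^{i-1}\in Vh^m .
\]
Suppose that $vr_j(X)=0$ for $j<i$. Then $vr_i(X)ph^{i-1}\in Vh^i$. Since $h$ is injective, $vr_i(X)p\in Vh$. The vector $vr_i(X)$ lies in $V[y]$ by (c), so it vanishes by (d). \eop

Apply these results to $V=R$. By lemma \ref{basic}(a) there is $x\in R$ with $xf=1$. The elements
\begin{equation}\label{idem}
e=1-y\,(xy\pi),\qquad e_f=1-fx
\end{equation}
are idempotents, and $V[y]=Ve$, $V[f]=Ve_f$ for every $V$. In particular $\End_R(R/yR)=eRe$. Lemma \ref{basic}(c) shows that $eX_j\in eRe$, so by theorem \ref{relations} we obtain a homomorphism
\[
\iota:A\to eRe,\qquad \iota(a_j)=eX_j .
\]
It remains to see that no further relations are imposed.

\begin{theorem}\label{model}
There is an $A$--$R$--bimodule $P$ such that $Pe\simeq A$ as an $A$--bimodule and, in case II, $Pz_3=0$. The homomorphism $\iota$ is split.
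\end{theorem}

{\em Proof.} Consider the $k[y]$--modules
\[
T=k[y,f^{-1}]/k[y],\qquad L=T\oplus k[y,(cf)^{-1}] .
\]
The operators $c$ and $h$ are bijective on $T$. On $L$ the operator $c$ is bijective, $f$ is surjective and $h$ is injective. The kernel $K$ of $f$ is isomorphic to $k[y]/(f)$ and lies in $T\subset Lh$. Moreover $\dim L/Lh=\deg h\geq\dim K$. Choose linear operators $\sigma,\tau,p'$ on $L$ such that $\sigma f=1$, $h\tau=1$, and $p'$ induces an injection $K\to L/Lh$.

Put $P=A\otimes L$, with $y$ acting on the second factor. All maps below are $A$--linear. The image of $1-f\sigma$ is $A\otimes K$, so
\begin{equation}\label{factor}
f\sigma B=B\quad\mbox{for every operator $B$ vanishing on } A\otimes K .
\end{equation}

Let $v_0$ span $K[y]$ and let $\omega$ generate the module $K[\pi]\simeq k[y]/(\pi)$. There is a map $\gamma:A\otimes K\to A\otimes T$ such that
\begin{equation}\label{gamma}
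\gamma f=1,\qquad v_0\gamma y^3=\omega,\qquad \omega\rho^j\gamma\,y\pi^2=a_j\otimes v_0\quad(0\leq j\leq N).
\end{equation}
Indeed, take any $\gamma$ with $\gamma f=1$. Then $v_0\gamma y^3\in A\otimes K[\pi]$ and $\omega\rho^j\gamma y\pi^2\in A\otimes K[y]$. The vectors $v_0,\omega,\omega\rho,\ldots,\omega\rho^N$ are linearly independent, and the values of $\gamma$ on them may be changed by arbitrary elements of $A\otimes K$. Since $Ky^3=K[\pi]$ and $Ky\pi^2=K[y]$, we can achieve (\ref{gamma}).

By the choice of $p'$ there is a map $q':P\to A\otimes T$ which vanishes on $Ph$ and satisfies $p'q'=\gamma$ on $A\otimes K$. Let the generators act by
\[
z_1=p'c^{-1},\qquad z_2=\sigma q'(ch^m)^{-1},\qquad z_3=0,
\]
the second inverse being taken on $A\otimes T$. Then $p=p'$, and $q=q'$ by (\ref{factor}). Thus $hq=0$ and $Y=h$. Furthermore $g=\gamma$ on $A\otimes K$, and (\ref{gamma}) gives
\begin{equation}\label{regular}
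(a\otimes v_0)X_j=aa_j\otimes v_0 .
\end{equation}
Therefore $C$ vanishes on $A\otimes v_0$, and $B=1-h(g+y\pi C)f$ vanishes on $A\otimes K$. Let $t$ act as $\tau\sigma B\sigma$. Then $hftf=f\sigma B=B$, which means that $YZf=1$. So $P$ is an $A$--$R$--bimodule.

By (\ref{regular}) the bimodule $Pe=P[y]=A\otimes v_0$ is isomorphic to $A$. The algebra $eRe$ acts on it by endomorphisms of the left $A$--module structure, that is, by right multiplications. This gives a homomorphism $eRe\to A$ which is left inverse to $\iota$. \eop

\section{Structure of the Hochschild cohomology}

We now verify the remaining hypotheses of theorem \ref{criterion}. Both rest on the fact that the elements $eX_j$ can be varied independently by varying $z_2$.

\begin{lemma}\label{vary}
Let $M$ be an $R$--bimodule and $\mu_0,\ldots,\mu_N\in eMe$. There is $\zeta\in M$ with $\zeta f=0$ such that the derivation $D:F\to M$ which takes $z_2$ to $\zeta$ and the other generators to zero satisfies $eD(X_j)=\mu_j$ for all $j$.
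\end{lemma}

{\em Proof.} By lemma \ref{basic}(c) we have $e\alpha\pi=0$, and the elements $e\alpha\rho^{j}\cdot\rho^{i}\beta$, $0\leq i,j\leq N$, form a matrix over $eRe$. Its entries vanish for $i+j>N$ and are equal to $\iota(a_N)=e$ for $i+j=N$. So the matrix is invertible, and there are $s_0,\ldots,s_N\in R$ with $e\alpha\rho^js_i=\delta_{ij}e$. Replacing $s_i$ by $(1-\pi)s_i$ preserves these equations and gives in addition $es_i=0$. Put
\[
\eta=\sum_i s_i\mu_i\,xy,\qquad \zeta=z_2ch^mf\,\eta\,\theta .
\]
Since $\mu_ixyf=\mu_iy=0$, we have $\eta f=0$ and $\zeta f=0$. It follows that
\[
D(g)=pf\zeta ch^m=gf\eta\,\theta ch^m=gf\eta .
\]
By lemma \ref{basic}(b) the elements $e$ and $e\alpha\rho^j$ are fixed under right multiplication by $gf$. Hence $eD(g)=e\eta=0$ and $e\alpha\rho^jD(g)=\mu_jxy$. Therefore
\[
eD(X_j)=eD(g)\,y^3\rho^j\beta+e\alpha\rho^jD(g)\,y\pi^2=\mu_jxf\pi=\mu_j\pi=\mu_j .
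\]
\eop

\begin{lemma}\label{surj}
Let $M$ be an $R$--bimodule; in case II assume that $Mz_3=0$. Then $\res:H^1(R,M)\to H^1(A,eMe)$ is surjective.
\end{lemma}

{\em Proof.} Given a derivation $d:A\to eMe$, apply lemma \ref{vary} with $\mu_j=d(a_j)$. Since $eX_j\in eRe$ and $\mu_j\in eMe$, the Leibniz rule gives $eD(r(X))=d(r(a_0,\ldots,a_N))$ for every polynomial $r$. Thus $eD(C)=0$; in case II the term $d(b)z_3h^m$ vanishes by the assumption on $M$. By (\ref{idem}) this implies $y\pi D(C)=f\,xy\pi D(C)$.

Now change the value of $D$ on $t$ to $-xy\pi D(C)$. This does not affect $D(X_j)$ or $D(C)$, and it gives $D(y\pi C+ft)=0$. From $\zeta f=0$ we get $D(qf)=0$, and so $D(Y)=D(gf)=0$. Hence $D(w)=0$, and $D$ descends to $R$. Finally $D(e)\in yM$, so that $eD(e)=0$ and
\[
(\res D)(a_j)=eD(eX_j)e=d(a_j).
\]
\eop

\begin{lemma}\label{inj}
In case I the map $\res:H^2(R,M)\to H^2(A,eMe)$ is injective for every $M$.
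\end{lemma}

{\em Proof.} Let $\widetilde R$ be an extension of $R$ by $M$ whose class restricts to zero. We must lift the generators to $\widetilde R$ so that $w=0$. Begin with arbitrary lifts. In this proof the letters $y,z_1,z_2,t,f,g,\ldots$ denote the lifts and the corresponding polynomials in them. For any lift of $x$ the product $xf$ is a unit in $1+M$, so we can choose this lift with $xf=1$. Formulas (\ref{idem}) then define idempotents of $\widetilde R$, and the left annihilators of $y$ and $f$ are $\widetilde Re$ and $\widetilde Re_f$. We correct the lifts in three steps.

First put $\mu=e_f(z_1fz_2f-1)$, so that $\mu h^m=e_f(gf-1)$. The right hand side vanishes in $R$ by lemma \ref{basic}(b) and theorem \ref{relations}, because $b=0$. Right multiplication by $h$ is injective in $R$, and therefore $\mu\in M$. If we replace $z_2$ by $z_2-z_2f\mu x$, then $\mu$ is replaced by $\mu-(e_f+\mu)\mu=0$. So we may assume that
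\begin{equation}\label{row}
e_fgf=e_f .
\end{equation}

Secondly, the proof of lemma \ref{basic}(c) uses only (\ref{row}), and hence $eX_j\in e\widetilde Re$. By hypothesis $\iota$ lifts to $\tilde\iota:A\to e\widetilde Re$. Apply lemma \ref{vary} to the elements $\mu_j=\tilde\iota(a_j)-eX_j$ of $eMe$, and replace $z_2$ by $z_2+\zeta$. This changes each polynomial $u$ in the generators by $D(u)$. Equation (\ref{row}) is preserved because $\zeta f=0$, and now $eX_j=\tilde\iota(a_j)$. Consequently $er_i(X)=0$ for all $i$, and $eC=0$.

Thirdly, $e_fy\pi\in\widetilde Re$, so that $e_fZf=e_fgf=e_f$. Since $e_fY=e_f$, the element $w=YZf-1$ of $M$ satisfies $e_fw=0$. Then $e_fZfw=0$, that is, $fxZfw=Zfw$. Replace $t$ by $t-xZfwx$. The new value of the relator is
\[
w-Yf\,(xZfwx)\,f=w-YZfw=-w^2=0 .
\]
Thus the extension splits. \eop

Combining these lemmas with theorems \ref{criterion}, \ref{eigen} and \ref{model} we obtain

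\begin{theorem}\label{main}
For every nonzero finitely presented algebra $A$ there exist an algebra $R=k\langle y,z_1,z_2,t\rangle/(w)$ with $E(w)=k$, an idempotent $e\in R$ and a split homomorphism $A\to eRe$ such that
\[
H^n(R,M)\simeq H^n(A,eMe),\qquad n\geq 2,
\]
naturally in the $R$--bimodule $M$. In particular $\Ext^n_R(V,V')\simeq\Ext^n_A(Ve,V'e)$ for all right $R$--modules $V,V'$ and $n\geq 2$, and similarly for left modules.
\end{theorem}

\section{Cohomology of the trivial module}

In this section we consider case II. The homomorphism $\varepsilon:F\to k$ which takes $y$ to $1$ and the other generators to zero vanishes on $c$, and hence on $w$. It makes $k$ a left $R$--module.

\begin{theorem}\label{trivial}
For left $R$--modules $V$ and $n\geq 2$ there are natural isomorphisms
\[
\Ext_R^{n+1}(k,V)\simeq\Ext_A^n(A/Ab,eV).
\]
\end{theorem}

{\em Proof.} Every right $A$--module $U$ is isomorphic to $(U\otimes_AP)e$, and $z_3$ annihilates $U\otimes_AP$. So lemmas \ref{proj} and \ref{surj} show that $Re$ is a projective right $A$--module.

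The kernel $F^+$ of $\varepsilon$ is a free left $F$--module on $c,z_1,z_2,z_3,t$. Write $u=\varepsilon(u)+\sum_\xi u_\xi\,\xi$, where $\xi$ runs over these five elements. Then $(uv)_\xi=uv_\xi+\varepsilon(v)u_\xi$. The left module $FwF/FwF^+$ is generated by $w$, so we have an exact sequence
\begin{equation}\label{fox}
R\stackrel{\partial}{\longrightarrow}R^5\longrightarrow R\longrightarrow k\longrightarrow 0,\qquad \partial(a)=(aw_\xi)_\xi .
\end{equation}
The generators $z_1,z_2$ enter $w$ only through $z_1c$ and $z_2c$. Moreover $\varepsilon(f)=\varepsilon(h)=1$ and $\varepsilon(Z)=0$. Therefore
\begin{equation}\label{der}
w_{z_1}=w_{z_2}=0,\quad w_t=cYf,\quad w_{z_3}=cYy\pi\,b(X),\quad w_c\in -1+cF .
\end{equation}

We compare $\ker\partial$ with the left ideal
\[
\Lambda=\{u\in Re_f: uy\pi\,b(X)=0\}
\]
by means of the homomorphisms
\[
\varphi:R\to Re_f,\quad a\mapsto ace_f;\qquad \psi:Re_f\to R,\quad u\mapsto u\theta(1+w_c).
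\]
Let $a\in\ker\partial$ and $u=acY$. By (\ref{der}) we have $u\in\Lambda$. Equation (\ref{rel}) and lemma \ref{basic}(b) give $ac=uZf=u$, so $\varphi(a)=ac\in\Lambda$. If $ac=0$, then $a=-aw_c=0$. Thus $\varphi$ maps $\ker\partial$ injectively into $\Lambda$.

Conversely, let $u\in\Lambda$. Since $uY=u$, every $a$ with $ac=u$ satisfies $aw_t=aw_{z_3}=0$. This applies to $u\theta$, and then the relation $w_cc+w_{z_3}z_3+w_tt=0$ shows that $u\theta w_cc=0$. Hence $\psi(u)c=u$, and by (\ref{der})
\[
\psi(u)w_c=u\theta w_c+(u\theta w_c)w_c=0 .
\]
So $\psi(u)\in\ker\partial$ and $\varphi\psi(u)=u$.

We have found mutually inverse isomorphisms between $\ker\partial$ and $\Lambda$, both of which extend to the projective modules $R$ and $Re_f$. In particular a homomorphism $\ker\partial\to V$ extends to $R$ if and only if the corresponding homomorphism $\Lambda\to V$ extends to $Re_f$. It follows that
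\[
\Ext^j_R(R/\ker\partial,V)\simeq\Ext^j_R(Re_f/\Lambda,V),\qquad j\geq 1 .
\]
Right multiplication by $y\pi$ maps $Re_f$ onto $Re$. As $Re$ is flat over $A$, we get $Re_f/\Lambda\simeq Re\,\iota(b)\simeq Re\otimes_AAb$, and the functor $Re\otimes_A(\,\cdot\,)$ preserves projective resolutions. Together with (\ref{fox}) this gives, for $n\geq 2$,
\begin{align*}
\Ext^{n+1}_R(k,V)&\simeq\Ext^{n-1}_R(Re\otimes_AAb,V)\\
&\simeq\Ext_A^{n-1}(Ab,eV)\simeq\Ext^n_A(A/Ab,eV).
\end{align*}
\eop

A suitable choice of $A$ and $b$ yields the augmented counterpart of theorem \ref{main}.

\begin{theorem}\label{augmented}
For every finitely presented augmented algebra $A_0$ there exist an augmented algebra $R$ with five generators and one relator $w$ satisfying $E(w)=k$, an idempotent $e_1\in R$ and a split homomorphism $A_0\to e_1Re_1$ such that
\[
\Ext^n_R(k,V)\simeq\Ext^n_{A_0}(k,e_1V),\qquad n\geq 3,
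\]
naturally in the left $R$--module $V$.
\end{theorem}

{\em Proof.} The analogue of (\ref{fox}) for $A_0$ shows that its augmentation ideal $A_0^+$ is a finitely presented left module. Adding zero rows or columns to a presentation matrix, we get a square matrix $b\in A=M_l(A_0)$ whose cokernel on row vectors is the direct sum of $A_0^+$ and a free module. The algebra $A$ is finitely presented, and the Morita equivalence $U\mapsto e_{11}U$ takes $A/Ab$ to this cokernel. Apply theorem \ref{trivial} and put $e_1=\iota(e_{11})$. For $n\geq 3$ we obtain
\[
\Ext^n_R(k,V)\simeq\Ext^{n-1}_{A_0}(A_0^+,e_1V)\simeq\Ext^n_{A_0}(k,e_1V).
\]
A left inverse of $\iota$ restricts to a left inverse of $A_0=e_{11}Ae_{11}\to e_1Re_1$, and $E(w)=k$ by theorem \ref{eigen}. \eop

\section{Comparison with Lyndon's theorem}

We can now answer the questions of the introduction. The Hochschild dimension of an algebra is its projective dimension as a bimodule over itself.

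\begin{corollary}\label{dimension}
For every $d$ with $2\leq d\leq\infty$ there is a one-relator algebra $R=F/I$, $I=FwF$, with $E(w)=k$, whose left global, right global and Hochschild dimensions are all equal to $d$. Its relation bimodule $I/I^2$ has projective dimension $d-2$.
\end{corollary}

{\em Proof.} In theorem \ref{main} all modules and bimodules over $A$ come from $R$, because $\iota$ is split. So each of the three dimensions of $R$ equals that of $A$ whenever the latter is at least two. Take for $A$ the polynomial algebra in $d$ variables, or the algebra of dual numbers if $d=\infty$. The last assertion follows from the exact sequence of bimodules \cite{Le}
\[
0\to I/I^2\to(R\otimes R)^4\to R\otimes R\to R\to 0 .
\]
\eop

Recall that a module is of type $FP_n$ if it has a projective resolution which is finitely generated in degrees $\leq n$.

\begin{corollary}
For every $d$ with $3\leq d\leq\infty$ there is an augmented one-relator algebra whose trivial left module has projective dimension $d$. For every $n\geq 2$ there is one whose trivial left module is of type $FP_n$ but not of type $FP_{n+1}$. These algebras have five generators, and their relators satisfy $E(w)=k$.
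\end{corollary}

{\em Proof.} For the first assertion apply theorem \ref{augmented} to the algebras used in corollary \ref{dimension}.

A module $W$ is of type $FP_n$ if and only if $\varinjlim\Ext^j(W,V_i)=0$ for all $j\leq n$ and all direct systems with $\varinjlim V_i=0$ \cite[Theorem 1.3]{Bi}. In theorem \ref{augmented} the module $k$ is of type $FP_2$ over both $R$ and $A_0$, so only the degrees $j\geq 3$ matter. The functor $V\mapsto e_1V$ and its right inverse (\ref{section}) commute with direct limits. Hence $k$ is of type $FP_n$ over $R$ if and only if it is of type $FP_n$ over $A_0$.

Let $G$ be the kernel of the homomorphism from the direct product of $n+1$ free groups of rank two to $\mathbb Z$ which takes every generator to $1$. For $n\geq 2$ this Stallings--Bieri group is finitely presented, and over every field it is of type $FP_n$ but not $FP_{n+1}$ \cite{BB}. It remains to take $A_0=kG$. \eop

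\begin{remark}
The relator (\ref{w}) is computed from a presentation of $A$, and in case I the algebra $R$ has right global dimension at most two if and only if $A$ does. For $A=\mathbb QG$ this condition holds when $G$ is trivial and fails when $G$ contains $\mathbb Z^3$. It is therefore a Markov property of finitely presented groups, and such properties are undecidable by the Adian--Rabin theorem \cite{Ra}. So no algorithm decides whether a one-relator algebra over $\mathbb Q$ has right global dimension at most two.
\end{remark}

\end{document}
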